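\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Av}{\boldsymbol{A}}
\newcommand{\Bv}{\boldsymbol{B}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Db}{\overline{D}_1}
\newcommand{\db}{\overline{d}}

\begin{document}
\title{Short Proofs of Achievability in\\ Mismatched Rate-Distortion Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs for the achievability results of Kanabar and Scarlett on
lossy compression with a mismatched encoder. Their theorems on superposition
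coding and expurgated parallel coding are obtained in full from one argument,
which needs the existence of only one joint type. For i.i.d.\ random coding on
general alphabets, we replace a conditional limit theorem and the accompanying
approximation steps by a union bound and a change of measure. This last result
requires an additional tail condition on either one of the two distortion
measures. We show by example that the original statement, which assumes only
finite means, is false.
\end{abstract}

\section{Introduction}

In the mismatched rate-distortion problem of Lapidoth \cite{Lap97}, the encoder
picks the codeword closest to the source under a distortion measure $d_0$, and
the result is judged by another measure $d_1$. A random coding argument must
therefore do more than exhibit a good codeword. It must show that the codeword
preferred by the encoder is good.

Kanabar and Scarlett \cite{KS} state three theorems of this kind. Their
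Theorems~1 and~2 concern superposition coding and expurgated parallel coding.
The proofs determine, separately for each ensemble, which joint types occur in
the codebook, and then take limits of inner and outer approximations to this
set. Their Theorem~3 concerns i.i.d.\ random coding on general alphabets. Its
proof adapts an almost-sure conditional limit theorem for the first codeword
within a given distortion, applies it at all rational distortion levels, and
passes to a fixed rate by continuity.

We use neither a list of the types that occur nor the law of the selected
codeword. Two facts suffice: some codeword is nearly optimal for $d_0$, and, by
a union bound, no codeword is both nearly optimal for $d_0$ and bad for $d_1$.
Our contributions are the following:
\begin{itemize}
\item We prove \cite[Thms.~1 and 2]{KS} together and at full strength,
including zero rates and arbitrary tie-breaking (Theorem~\ref{thm:multi}).
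\item We prove the conclusion of \cite[Thm.~3]{KS}, for arbitrary tie-breaking,
when $d_1$ has a suitable exponential moment or $d_0$ has a second moment
(Theorem~\ref{thm:general}). The first case needs only Chernoff's bound and the
weak law of large numbers.
\item Neither condition is assumed in \cite{KS}, so we do not prove Theorem~3
there as stated. That statement is false: we give an example satisfying all its
hypotheses in which i.i.d.\ random coding fails with probability tending to one
(Proposition~\ref{prop:example}).
\end{itemize}
Statements and numbering from \cite{KS} refer to its arXiv version.

\subsection{Problem Setup}

The source is $\Xv\sim\Pi^n$ on $\mathcal X^n$, and the reconstruction alphabet
is $\mathcal Y$. The measures $d_0,d_1:\mathcal X\times\mathcal Y\to[0,\infty)$
extend additively to functions $d_0^n,d_1^n$ of sequences. Given a codebook, the
encoder selects a codeword $\Yv$ minimizing $d_0^n(\Xv,\cdot)$. A pair $(R,D_1)$
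is \emph{achievable} if for every $\delta>0$ and all large $n$ there is a
codebook of size at most $e^{n(R+\delta)}$ with
$\PP[d_1^n(\Xv,\Yv)\ge n(D_1+\delta)]\le\delta$.

For a random codebook independent of $\Xv$, let $\Ec(t)$ be the event that the
codebook is empty or \emph{some} minimizer of $d_0^n(\Xv,\cdot)$ has
$d_1^n\ge nt$. We prove statements of the form $\PP[\Ec(D_1+\delta)]\to0$. These
give achievability under every tie-breaking rule, since some codebook does at
least as well as the ensemble average.

\subsection{Related Work}

The closest work is \cite{KS}, from which we take the ensembles and the
single-letter expressions. It builds on Lapidoth's analysis of independent
codewords \cite{Lap97}, surveyed in \cite[Ch.~4]{Sca20}. The optimal
finite-alphabet trade-off, which we do not consider, is studied in \cite{LT25}.

For general alphabets, \cite{KS} relies on the distortion-ball asymptotics of
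Dembo and Kontoyiannis \cite{DK02} and on the conditional limit theorem of
Kontoyiannis and Zamir \cite{KZ06}, which extends \cite{ZR01}. Yang \emph{et al.}
\cite{Yang24} study a related question for best-of-$N$ sampling on finite
alphabets; see \cite{BR26} for Markov sequences. They show that the selected
sample is close to a tilted law in normalized divergence, by combining its
near-optimal score with the bound $\log N$ on its divergence from the sampling
law. Our argument is similar in spirit.

The individual tools are classical. The variance computation in
Appendix~\ref{app:multi} is that of the mutual covering lemma \cite{EvM81}, and
is essentially the calculation made with de Caen's inequality in \cite{KS}.
Compactness is also used in \cite{Lap97,KS}; the saving here comes from applying
it once, at the outset. Lemma~\ref{lem:tilt} is known \cite{DK02,KS}, and we
reprove it using the divergence identity of \cite{Csi75}. Thresholding an
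information density goes back to Shannon \cite{Sha57}. The estimates of order
$n^{-1/2}$ in Appendix~\ref{app:second} are modeled on
\cite[Lemma~47]{PPV10} and \cite{KV12}.

\subsection{Notation}

We write $d_\nu(P)=\EE_P[d_\nu]$, and $I_P$ for mutual information under $P$.
The type of a sequence is its empirical distribution, and $\|\cdot\|$ is the
$\ell_\infty$ norm. Logarithms are natural, $H_2$ is the binary entropy
function, and ``w.h.p.'' means with probability tending to one as $n\to\infty$.

\section{Multi-User Random Coding Techniques}

All alphabets in this section are finite, and we may assume that $\Pi$ has full
support.

\subsection{Codebook Constructions}

Fix a distribution $Q_{AB}$ on $\mathcal A\times\mathcal B$, a map
$\psi:\mathcal A\times\mathcal B\to\mathcal Y$, and rates $R_1,R_2\ge0$. Put
$M_\nu=\lfloor e^{nR_\nu}\rfloor$. Each ensemble generates words
$\Zv^{(i,j)}\in(\mathcal A\times\mathcal B)^n$ for $i\le M_1$ and $j\le M_2$,
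which $\psi$ maps letter by letter to codewords. We regard $d_0$ and $d_1$ as
functions of $(x,a,b)$ through $\psi$.
\begin{itemize}
\item \emph{Superposition coding.} Fix joint types $Q_{AB,n}\to Q_{AB}$. Draw the
$\Av^{(i)}$ independently and uniformly from the sequences of type $Q_{A,n}$.
Given these, draw the $\Bv^{(i,j)}$ independently and uniformly subject to
$\Zv^{(i,j)}=(\Av^{(i)},\Bv^{(i,j)})$ having type $Q_{AB,n}$. In
\cite[Thm.~1]{KS}, $(A,B)=(U,\widehat X)$, $\psi(a,b)=b$, and the rates are
called $R_0,R_1$.
\item \emph{Expurgated parallel coding.} Here $Q_{AB}=Q_A\times Q_B$. Fix types
$Q_{A,n}\to Q_A$ and $Q_{B,n}\to Q_B$, and draw all $\Av^{(i)}$ and $\Bv^{(j)}$
independently and uniformly with these types. Keep
$\Zv^{(i,j)}=(\Av^{(i)},\Bv^{(j)})$ only if its type is within $\tau>0$ of
$Q_{AB}$. In \cite[Thm.~2]{KS}, $(A,B)=(\widehat X_1,\widehat X_2)$.
\end{itemize}
The ensembles differ in the \emph{parts} that two words can share. Let
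$\Sc=\{A,AB\}$ for superposition coding and $\Sc=\{A,B,AB\}$ for parallel
coding. The construction draws $M_S$ sequences for part $S$, where
\[
(M_A,M_B,M_{AB})=(M_1,M_2,M_1M_2),\qquad (R_A,R_B,R_{AB})=(R_1,R_2,R_1+R_2).
\]

\subsection{Achievability Result}

Define the compact set
\[
\Fc=\{P_{XAB}: P_X=\Pi,\ P_{AB}=Q_{AB},\ I_P(X;S)\le R_S\text{ for all }S\in\Sc\},
\]
which contains $\Pi\times Q_{AB}$, and let
\[
D_0=\min_{P\in\Fc}d_0(P),\qquad \Db=\max\{d_1(P):P\in\Fc,\ d_0(P)=D_0\}.
\]

\begin{thm}[Achievability for both multi-user ensembles]\label{thm:multi}
For every $\delta>0$, we have $\PP[\Ec(\Db+\delta)]\to0$ under superposition
coding, and under expurgated parallel coding with any sufficiently small fixed
$\tau>0$. In particular, $(R_1+R_2,\Db)$ is achievable for every choice of the
parameters.
\end{thm}

The proof is in Appendix~\ref{app:multi}. By compactness, it is enough that the
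selected type nearly satisfies the constraints of $\Fc$ and nearly attains
$D_0$. A union bound gives the first property for all codewords. The second
needs only one codeword of one suitable type, which Chebyshev's inequality
supplies.

\section{General Alphabets}

Now let $\mathcal X$ and $\mathcal Y$ be arbitrary measurable spaces, with
$d_0,d_1$ measurable. The codebook consists of $M=\lfloor e^{nR}\rfloor$
independent draws from $Q^n$.

\subsection{The Tilted Distribution}

Put $\db(x)=\EE_Q[d_0(x,Y)]$, and let $\underline d(x)$ be the $Q$-essential
infimum of $d_0(x,\cdot)$. As in \cite{KS}, we assume
\begin{equation}\label{eq:assume}
\EE_\Pi[\db(X)]<\infty,\qquad
0<R<R_{\max}:=\lim_{t\downarrow\EE_\Pi[\underline d(X)]}\
\inf_{P:\,P_X=\Pi,\ d_0(P)\le t}D(P\|\Pi\times Q).
\end{equation}
For $\lambda\ge0$, define
\[
\zeta_\lambda(x)=-\log\EE_Q[e^{-\lambda d_0(x,Y)}],\qquad
\imath_\lambda(x,y)=\zeta_\lambda(x)-\lambda d_0(x,y).
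\]
Let $P_\lambda$ have density $e^{\imath_\lambda}$ with respect to $\Pi\times Q$.
Its $X$-marginal is $\Pi$. Write
$r(\lambda)=\EE_{P_\lambda}[\imath_\lambda]=D(P_\lambda\|\Pi\times Q)$.

\begin{lem}[The single-letter minimizer]\label{lem:tilt}
Under \eqref{eq:assume}, $r(\lambda)$ and $d_0(P_\lambda)$ are finite and
continuous in $\lambda\geq0$, and $r(\lambda)=R$ has a smallest solution
$\lambda^*>0$. The distribution $P^*=P_{\lambda^*}$ is the unique minimizer of
$d_0(P)$ subject to $P_X=\Pi$ and $D(P\|\Pi\times Q)\le R$.
\end{lem}

The proof is in Appendix~\ref{app:tilt}. The lemma shows that both expressions
for the distortion in \cite[Thm.~3]{KS}, variational and tilted, equal
$\Db:=d_1(P^*)$. The tilting parameter used there is $-\lambda^*$.

\subsection{Achievability Result}

\begin{thm}[Achievability for general alphabets]\label{thm:general}
Assume \eqref{eq:assume} and at least one of the following:
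\begin{itemize}
\item[(a)] $\EE_\Pi[\phi_s(X)]<\infty$ for some $s>0$, where
$\phi_s(x)=\log\EE_{P^*}[e^{sd_1(X,Y)}\mid X=x]$;
\item[(b)] $\EE_\Pi[\db(X)^2]<\infty$.
\end{itemize}
Then $\PP[\Ec(\Db+\delta)]\to0$ for every $\delta>0$ under i.i.d.\ random
coding. In particular, $(R,\Db)$ is achievable.
\end{thm}

Condition (a) holds if $d_1(x,y)\le c\,d_0(x,y)+g(x)$ with $c\ge0$ and $g$
integrable, since then $\phi_s\le sg+\lambda^*\db$ for $sc\le\lambda^*$. This
covers bounded $d_1$, the matched case, and finite $\mathcal Y$ with
$d_1(\Pi\times Q)<\infty$. Condition (b) places no restriction on $d_1$. It
covers bounded $d_0$, and squared error with Gaussian $\Pi$ and $Q$.

The proof is in Appendices~\ref{app:first} and~\ref{app:second}. The key
observation is that minimizing $d_0^n$ is the same as maximizing the likelihood
ratio of $(P^*)^n$ to $(\Pi\times Q)^n$. Some codeword attains a ratio of about
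$e^{nR}$. On such words, changing measure to $(P^*)^n$ nearly cancels the factor
$M$ in a union bound. What remains is a deviation probability for an i.i.d.\ sum.

\subsection{Example: Finite Means Are Not Enough}

In place of (a) or (b), \cite[Thm.~3]{KS} assumes $d_1(\Pi\times Q)<\infty$ and
breaks ties by the lowest index. The argument in \cite[App.~B-D]{KS} checks that
a log-moment generating function is finite at non-positive arguments. This
controls the lower tail of $d_1^n$. Achievability concerns the upper tail, for
which that method needs a positive argument, as provided by (a).

To see that the statement itself fails, take $\mathcal X=\{1,2,\dots\}$ and
$\Pi(x)\propto x^{-11/5}$, with mean $\mu<\infty$. Let $Q$ be the law of fair
coin tosses on the Polish space $\mathcal Y=\{0,1\}^{\mathbb N}$. Set
\begin{gather*}
d_0(x,y)=y_1+\dots+y_x,\qquad d_1(x,y)=d_0(x,y)+\kappa x^2\one_T(x,y),\\
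T=\big\{(x,y):|d_0(x,y)-x/4|>x^{2/3}\text{ and }|d_0(x,y)-x/2|>x^{2/3}\big\},
\end{gather*}
and $R=\mu h(1/4)$, where $h(t)=\log2-H_2(t)$.

\begin{prop}[Failure under first moments]\label{prop:example}
For sufficiently small $\kappa>0$, this example satisfies \eqref{eq:assume},
$d_1(\Pi\times Q)<\infty$, and $\Db<\mu/3$. Yet for any sequence of codebook
sizes $M_n$, i.i.d.\ random coding from $Q$ with lowest-index tie-breaking gives
$d_1^n(\Xv,\Yv)\ge n\mu/3$ w.h.p.
\end{prop}

The proof is in Appendix~\ref{app:example}. The number of relevant bits
fluctuates, and this shifts the density of ones in the selected codeword away
from $1/4$. The shift vanishes as $n\to\infty$, but it is large enough to put
the largest source symbol in $T$.

\section{Conclusion}

In all three ensembles, the encoder's choice can be controlled by one good
codeword and a union bound. On general alphabets, a tail condition on either
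distortion measure is sufficient, and finite means are not.
Proposition~\ref{prop:example} concerns the i.i.d.\ ensemble, which is the
subject of \cite[Thm.~3]{KS}. We have not determined whether other codebooks can
always attain $\Db$ under finite means alone.

\appendices

\section{Proof of Theorem~\ref{thm:multi} (Multi-User Ensembles)}\label{app:multi}

{\bf Step 1: Reduction.} The function
\[
\Delta(P)=\max\Big\{\|P_X-\Pi\|,\ \|P_{AB}-Q_{AB}\|,\
\max_{S\in\Sc}\big(I_P(X;S)-R_S\big),\ d_0(P)-D_0\Big\}
\]
is continuous and non-negative, and vanishes only at the minimizers of $d_0$ in
$\Fc$. It is therefore positive on the compact set $\{P:d_1(P)\ge\Db+\delta\}$.
Hence there is $\eta>0$ such that $\Delta(P)\le\eta$ implies $d_1(P)<\Db+\delta$.

Take $\tau\le\eta$. We show that w.h.p.\ the codebook is non-empty and every
word minimizing $d_0^n$ has a joint type with $\Xv$ satisfying $\Delta\le\eta$.
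Condition on $\Xv=\xv$ with type within $n^{-1/3}$ of $\Pi$, which holds w.h.p.
All estimates below are uniform in such $\xv$. For large $n$, the first two terms
of $\Delta$ are at most $\eta$ for every retained word.

{\bf Step 2: The information constraints.} Call a joint type $P$ \emph{possible}
if $(\xv,\Zv^{(1,1)})$ has it with positive probability. Let $p_S(P)$ be the
probability that $\xv$ and part $S$ of $\Zv^{(1,1)}$ have joint type $P_{XS}$.
A type class has size $e^{nH+O(\log n)}$, where $H$ is the entropy of the type
\cite[Ch.~2]{CK}. Thus, for possible $P$,
\begin{equation}\label{eq:types}
p_S(P)=\exp\big(-nI_P(X;S)-nJ_S(P)+O(\log n)\big),
\end{equation}
where $J_{AB}(P)=I_P(A;B)$ for parallel coding, and $J_S(P)=0$ in all other
cases. Take a union bound over the $M_S$ sequences and the polynomially many
types. The probability that any word has $I_P(X;S)>R_S+\eta$ is then at most
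$e^{-n\eta+O(\log n)}$. This handles the third term of $\Delta$.

{\bf Step 3: One good word.} It remains to find one retained word with
$d_0^n\le n(D_0+\eta)$. Let $P^\circ\in\Fc$ attain $D_0$, and put
$P=(1-\theta)P^\circ+\theta(\Pi\times Q_{AB})$, with $\theta\in(0,1)$ so small
that $d_0(P)<D_0+\eta$. The marginals $P_X$ and $P_{AB}$ do not depend on
$\theta$, so convexity gives $I_P(X;S)\le(1-\theta)R_S$.

There are possible types $P_n\to P$: fill the positions of each symbol $x$ of
$\xv$ with pairs $(a,b)$ in the proportions $P(a,b|x)$, up to rounding, and then
alter $o(n)$ letters to obtain the prescribed compositions. For large $n$, a
word of joint type $P_n$ survives expurgation and has $d_0^n\le n(D_0+\eta)$.
Let $N$ count the indices $(i,j)$ of such words, and write $p_S=p_S(P_n)$. Since
$J_S(P_n)\to0$, \eqref{eq:types} gives
\begin{equation}\label{eq:many}
M_Sp_S\ge e^{n\theta R_S-o(n)}.
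\end{equation}

We have $\EE[N]=M_{AB}\,p_{AB}$. Two words that share no part by construction
are independent. Two words whose largest shared part is $S$ are independent given
that part, and there are at most $M_{AB}^2/M_S$ such ordered pairs.

The shared part has the required joint type with $\xv$ with probability $p_S$.
Permutations of positions that fix $\xv$ act transitively on the sequences of
that joint type, and preserve the law of a word. So given any such sequence,
each word has joint type $P_n$ with the same probability, namely $p_{AB}/p_S$.
Both words therefore have it with probability $p_{AB}^2/p_S$, and Chebyshev's
inequality gives
\[
\PP[N=0]\le\frac{\operatorname{Var}N}{\EE[N]^2}\le\sum_{S\in\Sc}\frac1{M_Sp_S}.
\]
By \eqref{eq:many}, this tends to zero if $R_S>0$ for all $S\in\Sc$.

{\bf Zero rates.} Otherwise we may assume $R_1=0$, using the symmetry of parallel
coding. If also $R_2=0$, then $\Fc=\{\Pi\times Q_{AB}\}$, and the joint type of
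the only word converges to this distribution in probability, so that word
suffices. If $R_2>0$, the joint type of $(\Xv,\Av^{(1)})$ converges in
probability to $\Pi\times Q_A$, which equals $P_{XA}$ because $I_P(X;A)=0$.
Condition on $\Av^{(1)}$ as well, and construct $P_n$ as above by filling in and
altering only the $B$-letters. The $M_2$ words now have joint type $P_n$
independently, each with probability $p_{AB}/p_A\ge p_{AB}$. Thus
$\PP[N=0]\le e^{-M_2p_{AB}}\to0$ by \eqref{eq:many}. \qed

\section{Proofs for General Alphabets}

\subsection{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

Discard the null set on which $\db=\infty$. Jensen's inequality gives
$0\le\zeta_\lambda\le\lambda\db$. The conditional mean
$\EE_{P_\lambda}[d_0|X=x]$ is continuous in $\lambda\ge0$, and is non-increasing
because its derivative is minus a variance. It equals $\db(x)$ at $\lambda=0$ and
tends to $\underline d(x)$ as $\lambda\to\infty$. By dominated convergence,
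$d_0(P_\lambda)$ and $r(\lambda)=\EE_\Pi[\zeta_\lambda]-\lambda d_0(P_\lambda)$
are continuous, and $d_0(P_\lambda)\to\EE_\Pi[\underline d]$.

For each $t>\EE_\Pi[\underline d]$, the distribution $P_\lambda$ is thus
eventually feasible in \eqref{eq:assume}, so
$\liminf_{\lambda\to\infty}r(\lambda)\ge R_{\max}>R$. Since $r(0)=0$, the
solution $\lambda^*>0$ exists.

If $P_X=\Pi$ and $d_0(P)\le d_0(P_\lambda)$, then $\imath_\lambda$ is
$P$-integrable and
\begin{equation}\label{eq:pyth}
D(P\|\Pi\times Q)=D(P\|P_\lambda)+\EE_P[\imath_\lambda]
\ge D(P\|P_\lambda)+r(\lambda).
\end{equation}
Taking $\lambda=\lambda^*$, any feasible $P$ with $d_0(P)\le d_0(P^*)$ has
$D(P\|P^*)=0$, and so equals $P^*$. \qed

\subsection{Proof of Theorem~\ref{thm:general} Under (a)}\label{app:first}

We may assume $\Db<\infty$. Write $\imath=\imath_{\lambda^*}$, and let
$\imath^n$ be its sum over the block. Let $\PP^*$ and $\EE^*$ refer to
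$(\Xv,\Yv)\sim(P^*)^n$, and put $\Vc=\{d_1^n\ge n(\Db+\delta)\}$.

For fixed $\xv$, minimizing $d_0^n$ is the same as maximizing $\imath^n$. So for
any $\gamma$, the event $\Ec=\Ec(\Db+\delta)$ implies that either no codeword
has $\imath^n\ge\gamma$, or some codeword has $\imath^n\ge\gamma$ and lies in
$\Vc$. With $q(\xv)=Q^n[\imath^n(\xv,\cdot)\ge\gamma]$, a union bound and a
change of measure give
\begin{equation}\label{eq:master}
\PP[\Ec\mid\Xv]\le e^{-Mq(\Xv)}
+M\,\EE^*\big[e^{-\imath^n}\one\{\imath^n\ge\gamma\}\one_{\Vc}\bigm|\Xv\big].
\end{equation}
It suffices to make both terms tend to zero in probability.

As $s\downarrow0$, $\phi_s(x)/s$ decreases to $\EE_{P^*}[d_1|X=x]$ for almost
every $x$. By (a) and dominated convergence, we can fix $s>0$ with
$\EE_\Pi[\phi_s]<s(\Db+\delta/2)$. Set $\epsilon=s\delta/4$ and
$\gamma=n(R-\epsilon)$. By Chernoff's bound, the second term of
\eqref{eq:master} is at most
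\[
e^{n\epsilon}\,\PP^*[\Vc\mid\Xv]\le
\exp\Big(n\epsilon-ns(\Db+\delta)+\sum_{k=1}^n\phi_s(X_k)\Big),
\]
which is at most $e^{-n\epsilon}$ w.h.p.\ by the law of large numbers.

For the first term, use the continuity of $d_0(P_\lambda)$ to choose
$\lambda<\lambda^*$ with $\EE_{P_\lambda}[\imath]>R-\epsilon$. The minimality of
$\lambda^*$ gives $r(\lambda)<R$, so fix $R'\in(r(\lambda),R)$. By the law of
large numbers, the set
$\mathcal G=\{\imath^n\ge\gamma,\ \imath_\lambda^n\le nR'\}$ has
$P_\lambda^n$-probability tending to one. Hence w.h.p.
\[
q(\Xv)\ge e^{-nR'}P_\lambda^n[\mathcal G\mid\Xv]\ge\tfrac12e^{-nR'},
\]
and $Mq(\Xv)\to\infty$ in probability. \qed

\subsection{Proof of Theorem~\ref{thm:general} Under (b)}\label{app:second}

We apply \eqref{eq:master} with the finer threshold
$\gamma=nR-\frac12\log n-K$, where $K$ is a constant. We use two classical
inequalities \cite[Chs.~2 and 5]{Pet95}:
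\begin{itemize}
\item \emph{Kolmogorov--Rogozin.} A sum of $m$ i.i.d.\ non-constant variables
lies in any given unit interval with probability at most $C/\sqrt m$, where $C$
depends only on their law.
\item \emph{Berry--Esseen.} If independent summands have total variance $V>0$ and
total third absolute central moment $\rho$, the distribution function of their
sum is uniformly within $C_0\rho/V^{3/2}$ of the Gaussian one with the same mean
and variance. Here $C_0$ is absolute.
\end{itemize}
The variance $v(x)=\operatorname{Var}_{P^*}(\imath\mid X=x)$ is not almost
surely zero. Otherwise the density $e^{\imath}$ would equal one, forcing $R=0$.

\emph{Second term.} On $\Vc$, one of the two halves of the block has average
$d_1$-distortion at least $\Db+\delta$. Call these events $\Vc_1$ and $\Vc_2$.
Both have $\PP^*$-probability tending to zero, by the law of large numbers.
Condition on the half defining $\Vc_j$, apply the Kolmogorov--Rogozin inequality
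to the other half, and sum over the intervals $[\gamma+k,\gamma+k+1]$. Since
$Me^{-\gamma}\le e^K\sqrt n$, the mean of the second term is at most
\[
e^K\sqrt n\,\sum_{k\ge0}e^{-k}\frac{C}{\sqrt{\lfloor n/2\rfloor}}
\big(\PP^*[\Vc_1]+\PP^*[\Vc_2]\big)\to0.
\]

\emph{First term.} From $\imath\le\lambda^*\db$ and
$\EE_{P^*}[e^{-\imath}|X]=1$, we get
$\EE_{P^*}[|\imath|^k\mid X]\le(\lambda^*\db(X))^k+k!$. In particular,
$\sigma^2=\operatorname{Var}_{P^*}(\imath)$ is finite by (b). Fix $b$ with
$v_0=\EE_\Pi[v(X)\one\{\db(X)\le b\}]>0$.

Under $\PP^*$, let $\mathcal H$ be the $\sigma$-field generated by $\Xv$ and those
$Y_k$ for which $\db(X_k)>b$. Given $\mathcal H$, $\imath^n$ is a constant plus a
sum of independent variables with uniformly bounded third moments. Its
conditional variance $V_n$ satisfies $V_n/n\to v_0$ in probability, and its
conditional mean $m_n$ satisfies $\EE^*[(m_n-nR)^2]\le n\sigma^2$. So for any
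$\eta>0$ there is $\beta$ such that
\[
\mathcal T=\{|m_n-nR|\le\beta\sqrt n,\ v_0/2\le V_n/n\le2v_0\}
\]
has probability at least $1-\eta$ for large $n$.

On $\mathcal T$, the matching Gaussian has density at least $c_1/\sqrt n$ on
$[nR-\sqrt n,nR+\sqrt n]$, and the Berry--Esseen error is at most $c_2/\sqrt n$.
The constants $c_1,c_2>0$ do not depend on $K$. With $c=(2c_2+2)/c_1$, it follows
for large $n$ that
\[
\PP^*[\gamma<\imath^n\le\gamma+c\mid\mathcal H]\ge2/\sqrt n
\quad\text{on }\mathcal T.
\]
By Markov's inequality, $\PP^*[\mathcal T|\Xv]\ge1/2$ with probability at least
$1-2\eta$. For such $\Xv$, changing measure gives
$Mq(\Xv)\ge Me^{-\gamma-c}/\sqrt n\ge e^{K-c}/2$. Hence
$\limsup_n\PP[\Ec]\le2\eta+\exp(-e^{K-c}/2)$. Let $K\to\infty$ and then
$\eta\to0$. \qed

\section{Analysis of the Heavy-Tailed Example}\label{app:example}

{\bf The hypotheses.} We have $\db(x)=x/2$ and $\underline d=0$. Under
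$P_\lambda$ and given $X=x$, the first $x$ bits are i.i.d.\ Bernoulli with
parameter $1/(1+e^\lambda)$. Thus $r(\lambda)=\mu h(1/(1+e^\lambda))$ and
$\lambda^*=\log3$. By \eqref{eq:pyth},
$R_{\max}\ge\sup_\lambda r(\lambda)=\mu\log2>R$.

Under both $\Pi\times Q$ and $P^*$, Hoeffding's inequality bounds the conditional
probability of $T$ given $X=x$ by $2e^{-2x^{1/3}}$. So $X^2\one_T$ has finite
mean under both. Therefore $d_1(\Pi\times Q)<\infty$, and
$\Db=\mu/4+O(\kappa)<\mu/3$ for small $\kappa$.

{\bf The density of ones misses $1/4$.} Let $L=\sum_kX_k$, so that $L/n\to\mu$ in
probability, and let $W=d_0^n(\Xv,\Yv)$. We claim that w.h.p.
\begin{equation}\label{eq:miss}
|W/L-1/4|\ge n^{-1/4}.
\end{equation}
Given $\Xv$, $W$ is the minimum of $M_n$ independent $\mathrm{Bin}(L,1/2)$
variables. Let $F_\pm$ be the probability that one such variable is at most
$(1/4\pm n^{-1/4})L$. For $n\le L\le2\mu n$, the usual entropy estimates for
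binomial tails give $\log F_\pm=-Lh(1/4)+O(n^{3/4})$.

The conditional probability that \eqref{eq:miss} fails is at most
$\min\{M_nF_+,e^{-M_nF_-}\}$. This tends to zero uniformly unless
$|\log M_n-Lh(1/4)|\le n^{4/5}$, which confines $L$ to a deterministic interval
of length $O(n^{4/5})$. Since $\PP[X>t]$ is asymptotic to a multiple of
$t^{-6/5}$, the variable $(L-n\mu)/n^{5/6}$ converges in distribution to a stable
law of index $6/5$, which has no atoms \cite[Sec.~XVII.5]{Fel71}. As $4/5<5/6$,
the interval has probability tending to zero. This proves the claim.

{\bf The largest symbol.} Let $k$ be the first position of the largest source
symbol. Since $n\,\PP[X\ge n^{4/5}]\to\infty$, we have $X_k\ge n^{4/5}$ w.h.p.
The encoder looks only at weights and indices. Hence, given $\Xv$ and $W$, the
$L$ relevant bits of $\Yv$ are uniform among the strings of weight $W$. So
$w=d_0(X_k,Y_k)$ is hypergeometric, with mean $X_kW/L$ and variance at most
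$X_k/4$. By Chebyshev's inequality, w.h.p.
\begin{equation}\label{eq:block}
|w/X_k-W/L|\le X_k^{-1/3}\le n^{-4/15}.
\end{equation}

Suppose that $n$ is large, that \eqref{eq:miss} and \eqref{eq:block} hold, and
that $L\ge5n\mu/6$. If $W/L\ge2/5$, then $d_1^n\ge W\ge n\mu/3$. Otherwise, since
$n^{-4/15}=o(n^{-1/4})$, the ratio $w/X_k$ is more than $X_k^{-1/3}$ from both
$1/4$ and $1/2$. Then $(X_k,Y_k)\in T$, and
$d_1^n\ge\kappa n^{8/5}\ge n\mu/3$. This proves
Proposition~\ref{prop:example}. \qed

\end{document}
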